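# Instance optimality and sharp inverse statements for greedy kernel interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For quasi-uniform points, the convergence rate of kernel interpolation and the smoothness of the target function determine each other. No comparable theory has been available for adaptively chosen points. We develop one for the $f$-greedy algorithm, which places each new point where the current error is largest.

We prove that this algorithm is instance optimal in the uniform norm, up to a logarithmic factor: for every continuous target function, it competes with the best kernel expansion with freely chosen centers and coefficients. We also prove matching direct and inverse statements in Besov spaces, without any assumption on the distribution of the centers. These results hold for Matérn kernels of every order on $\mathbb R^d$ and for the reproducing kernels of integer order Sobolev spaces on Lipschitz regions. For arbitrary finitely smooth kernels on Lipschitz regions, we obtain convergence rates outside the native space.

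**MSC classification:** 65D05, 41A25, 41A27, 41A46, 46E22

**Keywords:** Kernel interpolation · Greedy algorithms · Instance optimality · Inverse estimates

## 1 Introduction

An adaptive approximation method raises three questions. Direct statements ask which rate it achieves for a given smoothness. Inverse statements ask which smoothness a given rate implies. Optimality statements ask how its choices compare with the best possible ones. This paper addresses all three for greedy kernel interpolation.

Let $\Omega$ be $\mathbb R^d$ or a compact Lipschitz region in $\mathbb R^d$. Let $k$ be a continuous kernel whose reproducing kernel Hilbert space, or native space, $\mathcal H=\mathcal H_k(\Omega)$ is norm-equivalent to $H^\tau(\Omega)$, where $\tau>d/2$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\mathcal H$, and we put $\nu:=\tau-d/2$. Target functions belong to $C_0(\Omega)$, the continuous functions, required to vanish at infinity if $\Omega=\mathbb R^d$. For finite $X\subset\Omega$, the interpolant $s_{f,X}$ is the element of $\operatorname{span}\{k(\cdot,x):x\in X\}$ that agrees with $f$ on $X$.

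For quasi-uniform $X$, Wenzel [21, 22] established a one-to-one correspondence between the smoothness of $f$ and the rate at which $s_{f,X}$ converges. Whether such a theory exists for adaptive points, in particular greedy points, was left open in [21, Section 5].

The basic adaptive method is the *$f$-greedy algorithm* [16]. We allow a weakness parameter $\gamma\in(0,1]$. Starting from $X_0=\emptyset$, one sets $s_n:=s_{f,X_n}$ and $r_n:=f-s_n$, selects any $x_{n+1}\in\Omega$ with
$$|r_n(x_{n+1})|\ge\gamma\|r_n\|_\infty,$$
and puts $X_{n+1}:=X_n\cup\{x_{n+1}\}$. The algorithm stops if $r_n=0$. All our statements hold for every such run.

Let $\Sigma_n$ be the set of all sums $\sum_{z\in Z}a_zk(\cdot,z)$ with $Z\subset\Omega$, $|Z|\le n$ and $a_z\in\mathbb R$. We compare
$$e_n(f):=\min_{j\le n}\|r_j\|_\infty\qquad\text{with}\qquad\sigma_n(f):=\inf_{g\in\Sigma_n}\|f-g\|_\infty\le e_n(f).$$
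The corresponding numbers of centers for a tolerance $\varepsilon$ are
$$N(f,\varepsilon):=\inf\{n:e_n(f)\le\varepsilon\},\qquad N_{\rm opt}(f,\varepsilon):=\inf\{n:\sigma_n(f)\le\varepsilon\}.$$
We also set $\Lambda(f,\varepsilon):=\inf\{\|g\|:g\in\mathcal H,\ \|f-g\|_\infty\le\varepsilon\}$. By density, $N_{\rm opt}$ and $\Lambda$ are finite.

The available general estimate is $e_n(f)\le Cn^{-\tau/d}\|f\|$ for $f\in\mathcal H$ [15, 23]. This is a worst-case rate. It does not show that the algorithm adapts to an individual function, and it does not apply if $f\notin\mathcal H$. We resolve both points in the following two settings.

**Assumption A.** One of the following holds.

- **(M)** $\Omega=\mathbb R^d$ and $k(x,z)=\Phi(x-z)$ is the Matérn kernel, $\hat\Phi(\omega)=(1+|\omega|^2)^{-\tau}$, with any real $\tau>d/2$. We put $\bar\beta:=2\tau$.
- **(S)** $\Omega$ is a compact Lipschitz region, $\tau>d/2$ is an integer, and $k$ is the reproducing kernel for $\langle u,v\rangle=\sum_{|\alpha|\le\tau}\int_\Omega\partial^\alpha u\,\partial^\alpha v$. We put $\bar\beta:=\tau$.

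**Theorem 1 (Main result).** *Under Assumption A there are $C,\eta>0$, depending only on $k$, $\Omega$ and $\gamma$, such that for all $f\in C_0(\Omega)$ and $\varepsilon>0$*
$$N(f,\varepsilon)\le C\,N_{\rm opt}(f,\eta\varepsilon)\,\log\Big(2+\frac{\Lambda(f,\eta\varepsilon)}{\varepsilon}\Big).$$

In particular, the algorithm reaches every tolerance for every $f\in C_0(\Omega)$. The logarithm is $O(\log(1/\varepsilon))$ if $f\in\mathcal H$. By mollification, the same holds if $f$ is compactly supported and Hölder continuous with any exponent. For such $f$ and every $t>0$,
$$\sigma_n(f)=O(n^{-t})\quad\Longrightarrow\quad e_n(f)=O\big((n/\log n)^{-t}\big).\tag{1}$$

The second result identifies the smoothness that governs these rates. Its direct part has no logarithmic loss.

**Theorem 2 (Direct and inverse statement).** *Let Assumption A hold and let $0<\beta<\bar\beta$.*

1. *If $f\in B^\beta_{p,\infty}(\Omega)$ has compact support and $d/\beta<p\le\infty$, then $e_n(f)\le Cn^{-\beta/d}\|f\|_{B^\beta_{p,\infty}(\Omega)}$ for $n\ge1$. In case (M), $C$ depends on the diameter of the support.*
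2. *If $f\in C_0(\Omega)$ and $\sigma_n(f)=O(n^{-\beta/d})$, then $f\in B^{\beta'}_{d/\beta',\infty}(\Omega)$ for all $\beta'\in(0,\beta)$.*

**Corollary 3 (One-to-one correspondence).** *Let Assumption A hold, let $f$ be Hölder continuous with compact support, and let $0<\beta\le\bar\beta$. The following are equivalent:*

- *(a) $e_n(f)=O(n^{-\beta'/d})$ for all $\beta'\in(0,\beta)$;*
- *(b) $\sigma_n(f)=O(n^{-\beta'/d})$ for all $\beta'\in(0,\beta)$;*
- *(c) $f\in B^{\beta'}_{d/\beta',\infty}(\Omega)$ for all $\beta'\in(0,\beta)$.*

Assumption A does not include Wendland kernels, or Matérn kernels restricted to a bounded region. For these we prove the following weaker statements.

**Theorem 4.** *Let $\Omega$ be a compact Lipschitz region and $\mathcal H_k(\Omega)\asymp H^\tau(\Omega)$ with $\tau>d/2$.*

1. *For all $f\in C(\Omega)$ and $n\ge2$,*
$$e_n(f)\le C\log(n)\,\inf_{g\in\mathcal H}\big(\|f-g\|_\infty+n^{-\tau/d}\|g\|\big).$$
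*In particular, $e_n(f)=O(n^{-\beta/d}\log n)$ for $f\in B^\beta_{\infty,\infty}(\Omega)$ and $0<\beta<\tau$.*
2. *If $k$ is the restriction of a Matérn kernel with integer $\tau$, there is $\eta>0$ such that for $\|f\|\le1$ and $0<\varepsilon\le1/2$*
$$N(f,\varepsilon)\le C\log(1/\varepsilon)\,N_{\rm opt}(f,\eta\varepsilon)+C\log^2(1/\varepsilon)\,\varepsilon^{-\frac{d-1}{\tau-1/2}}.$$

By part 2, restricted Matérn kernels of integer order inherit, up to logarithms, every rate $\sigma_n(f)=O(n^{-t})$ with $(d-1)t\le\tau-1/2$. This range always extends beyond $t=\tau/d$.

Section 2 provides background and reviews earlier work. Section 3 shows that greedy points keep their distance from each other. Section 4 derives the theorems above from this fact. Sections 5 and 6 contain a discussion and conclusions.

## 2 Background

Constants $C$ may change from line to line. They depend on $k$, $\Omega$, $\gamma$ and on fixed exponents such as $\beta$ and $p$. Balls $B(x,R)$ are open, and $\|\cdot\|_p$ is the $L^p$ norm. We fix $\chi\in C_c^\infty(B(0,1/2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1/4)$.

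### 2.1 Geometric properties related to $\Omega$

By the interior cone condition, for every $t_0>0$ there is $c_\Omega>0$ such that
$$\Omega\cap B(x,t)\text{ contains a ball of radius }c_\Omega t\qquad(x\in\Omega,\ 0<t\le t_0).\tag{2}$$
We will count points by the following packing argument, which is familiar from mesh generation [14].

**Lemma 5.** *Let $h:\Omega\to(0,\infty)$ be 1-Lipschitz, $0<c\le1$ and $T>0$. Suppose that $y_1,\dots,y_n\in\Omega$ satisfy $h(y_j)\le T$ and $|y_i-y_j|\ge c\,h(y_j)$ for $i<j$. Then $n\le C_{c,T}\int_{\{h<2T\}}h^{-d}\,dx$.*

*Proof.* For $i<j$ we have $c(h(y_i)+h(y_j))\le2c\,h(y_j)+|y_i-y_j|\le3|y_i-y_j|$. So the balls $B(y_j,c\,h(y_j)/4)$ are disjoint. On the $j$-th ball, $h\le\frac54h(y_j)<2T$. By (2), each ball contributes at least a fixed positive amount to the integral. ∎

### 2.2 Sobolev and Besov spaces

Spaces on $\Omega$ are defined by restriction from $\mathbb R^d$. We use the embedding $H^{d/2+\kappa}\hookrightarrow C^\kappa$ for $0<\kappa<1$ and the interpolation inequality
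$$\|v\|_{H^t(\Omega)}\le C\|v\|_2^{1-t/\tau}\|v\|^{t/\tau},\qquad0\le t\le\tau.\tag{3}$$

Let $\hat\psi_0$ be smooth and radial, equal to one for $|\omega|\le1$ and to zero for $|\omega|\ge2$. For $i\ge1$ put $\hat\psi_i(\omega):=\hat\psi_0(2^{-i}\omega)-\hat\psi_0(2^{1-i}\omega)$. With $P_iv:=\psi_i*v$ we have $v=\sum_{i\ge0}P_iv$ and
$$\|v\|_{B^\beta_{p,q}(\mathbb R^d)}:=\big\|(2^{i\beta}\|P_iv\|_p)_{i\ge0}\big\|_{\ell^q},\qquad0<p,q\le\infty.$$
Recall that $B^\tau_{2,2}=H^\tau$, and that $B^\beta_{p,\infty}$ embeds into the bounded continuous functions if $\beta>d/p$.

For $a>d/p$, Peetre's maximal function $P_i^*v(x):=\sup_y|P_iv(y)|(1+2^i|x-y|)^{-a}$ satisfies $\|P_i^*v\|_p\le C\|P_iv\|_p$, see [19, Section 1.4.1]. Let $L:=(1-\Delta)^\tau$. Writing $\partial^\alpha P_iv$ and $LP_iv$ as convolutions of $P_iv$ with rapidly decaying kernels of scale $2^{-i}$ gives
$$2^{-i|\alpha|}|\partial^\alpha P_iv(y)|+2^{-2\tau i}|LP_iv(y)|\le C(1+2^i|x-y|)^aP_i^*v(x).\tag{4}$$
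We collect these majorants in
$$\mathcal M_j^mv:=\sum_{i\le j}2^{-m(j-i)}P_i^*v+\sum_{i>j}2^{a(i-j)}P_i^*v.$$
The $\min(1,p)$-triangle inequality and summation of geometric series yield
$$\big\|(2^{j\beta}\|\mathcal M_j^mv\|_p)_{j\ge0}\big\|_{\ell^q}\le C\|v\|_{B^\beta_{p,q}(\mathbb R^d)}\qquad\text{if }d/p<a<\beta<m,\ q\ge1.\tag{5}$$

On a compact Lipschitz region we also need the description by differences [5, 7]. Let $m\in\mathbb N$, $0<p<\infty$ and $d/p\le\beta<m$. For continuous $v$,
$$\|v\|_{B^\beta_{p,\infty}(\Omega)}\asymp\|v\|_p+\sup_{0<|y|\le1}|y|^{-\beta}\|\Delta_y^mv\|_p.\tag{6}$$
Here the $m$-th forward difference $\Delta_y^mv(x)$ is set to zero unless all points $x,x+y,\dots,x+my$ lie in $\Omega$.

### 2.3 Kernels and kernel interpolation

By the reproducing property [20],
$$\langle g,v\rangle=0\quad\text{if }g\in\Sigma_n\text{ and }v\in\mathcal H\text{ vanishes at the centers of }g.\tag{7}$$
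Hence $s_{f,X}$ has minimal norm among all interpolants in $\mathcal H$, and the increments $s_j-s_{j-1}$ are pairwise orthogonal. Neither fact requires $f\in\mathcal H$.

In case (M) we normalize the Fourier transform so that $L\Phi=\delta_0$. Then $\langle u,v\rangle=(2\pi)^{-d}\int(1+|\omega|^2)^\tau\hat u\,\overline{\hat v}\,d\omega$. Away from the origin, the convolution kernel of $L$ is bounded by $C|x|^{-d-2\tau}$, see [17, Chapter VI, §4]. Thus, if $u,v\in\mathcal H$ have disjoint supports and one of them is compact,
$$|\langle u,v\rangle|\le C\iint\frac{|u(y)|\,|v(z)|}{|y-z|^{d+2\tau}}\,dy\,dz.\tag{8}$$
For integer $\tau$ the left-hand side is zero, both in case (M) and in case (S).

### 2.4 Related work

The $f$-greedy algorithm is due to Schaback and Wendland [16]. Wenzel, Santin and Haasdonk [23] proved the rate $n^{-\tau/d}$ for $f\in\mathcal H$ up to a logarithm. The logarithm was removed in [15], and in [8] for generalized interpolation. The recent papers [1, 11] analyze adaptive multiscale methods, which rescale the kernel from level to level. To our knowledge, there has been no comparison of $e_n(f)$ with $\sigma_n(f)$ for individual functions, and no general convergence theory for $f$-greedy outside $\mathcal H$.

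The inverse statements and Bernstein inequalities in [12, 18, 21, 22] depend on the separation distance, which is uncontrolled for adaptive points. For free centers, DeVore and Ron [4] proved direct estimates for $n$-term approximation, using approximants constructed from a wavelet expansion of $f$. The relevance of Besov-type smoothness to best $n$-term approximation is therefore known, see also [3]. The new content of Theorem 2 is that plain greedy interpolation attains these rates, together with the converse. The model for such a converse is Petrushev's theorem on univariate free-knot splines [13]. For shifts of the Newtonian kernel in Hardy spaces, a related Bernstein inequality was conjectured in [10]. We do not treat that setting.

Several of our tools have known origins. Local energy estimates with cutoff functions are classical for elliptic equations, and were used for Lagrange functions in [9]. Replacing a rough function by a smooth one with the same data is the idea behind the estimates outside the native space in [12]. Bounding the number of inserted points by an integral of a local length scale follows Ruppert's analysis of Delaunay refinement [14]. Optimality results in the spirit of Theorem 1 are known for adaptive finite elements [2, 6].

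## 3 Utility statements: From large residuals to separated points

The mechanism is as follows. Where $f$ is well resolved at scale $R$, the residual is close to a function that is Hölder continuous at scale $R$. The Hölder constant is proportional to $\|r_n\|_\infty$. Since the residual vanishes on $X_n$, it cannot come close to its maximum near $X_n$. The next greedy point must therefore keep its distance.

### 3.1 Orthogonality yields local regularity

In this and the next subsection, Assumption A holds. Fix $b\in(0,2\tau)$. For a ball $B=B(x,R)$ with $x\in\Omega$, put
$$\|u\|_B:=\sup_{y\in\Omega}\frac{|u(y)|}{(1+\operatorname{dist}(y,B)/R)^b}.$$
The following estimate of Caccioppoli type is proved in Appendix A.1.

**Theorem 6.** *Let $B=B(x,R)$ with $x\in\Omega$ and $R>0$. Let $u\in\mathcal H$ and $F\ge0$ satisfy*
$$\langle u,\phi^2u\rangle\le F\|\phi^2u\|\qquad\text{for all real }\phi\in C_c^\infty(B).\tag{9}$$
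*Put $Q:=\|u\|_B+R^\nu F$ and $\kappa:=\min(\nu,1/2)$. Then some $v\in\mathcal H$ agrees with $u$ on $\Omega\cap B(x,R/2)$ and satisfies $\|v\|\le C_0R^{-\nu}Q$. Moreover,*
$$|u(x)|\le C_0R^{-\nu}Q,\qquad|u(x)-u(y)|\le C_0\Big(\frac{|x-y|}R\Big)^\kappa Q\quad\text{for }y\in\Omega\cap B(x,R/2).\tag{10}$$
*The constant $C_0\ge1$ depends only on $k$, $\Omega$ and $b$. If $\tau$ is an integer, $\|u\|_B$ may be replaced by $\sup_{\Omega\cap B}|u|$.*

### 3.2 Local regularity yields separation

We measure how well $f$ is resolved on $B=B(x,R)$ by
$$E(f,B):=\inf_{g\in\mathcal H}\big(\|f-g\|_B+R^\nu[g]_B\big),$$
where
$$[g]_B:=\sup\{\langle g,v\rangle:v\in\mathcal H,\ \operatorname{supp}v\subset B,\ \|v\|\le1\}.$$
Clearly $[g]_B\le\|g\|$. By (7), $[g]_B=0$ if $g\in\Sigma_n$ has no center in $B$. Also, $B'\subset B$ implies $E(f,B')\le E(f,B)$.

From now on we fix
$$c:=\tfrac14\big(\gamma/(6C_0)\big)^{1/\kappa},\qquad T:=2(6C_0/\gamma)^{1/\nu}.$$

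**Lemma 7.** *There is $\eta_0\in(0,\gamma/4]$ with the following property. Let $f\in C_0(\Omega)$, let $X\subset\Omega$ be finite, and put $r:=f-s_{f,X}$. Let $B=B(x,R)$ with $x\in\Omega$ and $R\le T$. Suppose that*

- *$|r(x)|\ge\gamma\|r\|_\infty$,*
- *$E(f,B)<\eta_0\|r\|_\infty$,*
- *distinct points of $X\cap B$ are at least $cR$ apart.*

*Then $R\le T/2$ and $\operatorname{dist}(x,X)\ge2cR$.*

*Proof.* Normalize $\|r\|_\infty=1$ and choose $g\in\mathcal H$ with $\|f-g\|_B+R^\nu[g]_B<\eta_0$. We correct the values of $g$ on $X\cap B$ by
$$w:=\sum_{z\in X\cap B}(f-g)(z)\,\chi\Big(\frac{\cdot-z}{cR}\Big).$$
The summands have disjoint supports, and there are at most $Cc^{-d}$ of them. For $t\le T$ we have $\|\chi((\cdot-z)/t)\|\le Ct^{-\nu}$. Hence $\|w\|_\infty\le\eta_0$ and $\|w\|\le C_1\eta_0R^{-\nu}$, where $C_1$ depends on $c$ and $T$ but not on $\eta_0$. We choose $\eta_0:=\min(\gamma/4,1/(1+C_1))$.

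Consider
$$u:=g+w-s_{f,X}=r-(f-g)+w.$$
This function belongs to $\mathcal H$ and vanishes on $X\cap B$. So for $\phi\in C_c^\infty(B)$, the function $\phi^2u$ vanishes on all of $X$. By (7),
$$\langle u,\phi^2u\rangle=\langle g+w,\phi^2u\rangle\le([g]_B+\|w\|)\,\|\phi^2u\|\le R^{-\nu}\|\phi^2u\|.$$
Furthermore $\|u-r\|_B\le2\eta_0\le\gamma/2$. Thus Theorem 6 applies with $Q\le3$, and $|u(x)|\ge\gamma/2$.

The first estimate in (10) gives $\gamma/2\le3C_0R^{-\nu}$, that is, $R\le T/2$. If $z\in X\cap B(x,R/2)$, then $u(z)=0$, and the second estimate gives $\gamma/2\le3C_0(|x-z|/R)^\kappa$. This means $|x-z|\ge4cR$. All other points of $X$ are at distance at least $R/2\ge2cR$ from $x$. ∎

The lemma assumes separation $cR$ and returns separation $2cR$, which allows an induction. For $\delta>0$, define the *local resolution* of $f\in C_0(\Omega)$ by
$$h_\delta(x):=\sup\{R\in(0,2T]:E(f,B(x,R))<\delta\}.$$
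It is positive, because $E(f,B)\le\|f-g\|_\infty+R^\nu\|g\|$ and $\mathcal H$ is dense in $C_0(\Omega)$. It is 1-Lipschitz, because $B(x',R-|x-x'|)\subset B(x,R)$ and $E$ is monotone.

**Theorem 8.** *Let $f\in C_0(\Omega)$, $\varepsilon>0$ and $\delta:=\eta_0\varepsilon$. Then*
$$N(f,\varepsilon)\le C\int_{\{h_\delta<2T\}}h_\delta(x)^{-d}\,dx.$$

*Proof.* Write $h:=h_\delta$. We claim that every integer $j$ with $1\le j\le N(f,\varepsilon)$ satisfies
$$h(x_j)\le T\qquad\text{and}\qquad|x_i-x_j|\ge c\,h(x_j)\quad\text{for all }i<j.\tag{11}$$
Assume (11) for all smaller indices. Put $R:=h(x_j)/2\le T$ and $B:=B(x_j,R)$. Since $\|r_{j-1}\|_\infty>\varepsilon$, we have $E(f,B)<\delta<\eta_0\|r_{j-1}\|_\infty$.

On $\Omega\cap B$ we have $h\ge R$. By the induction hypothesis, the points of $X_{j-1}\cap B$ are therefore at least $cR$ apart. Lemma 7 yields $h(x_j)=2R\le T$ and $\operatorname{dist}(x_j,X_{j-1})\ge2cR=c\,h(x_j)$. This proves (11), and Lemma 5 finishes the proof. ∎

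### 3.3 Separation on average for general kernels

Without Assumption A we cannot localize the inner product. An averaged form of the separation remains true. Put
$$d_j:=\operatorname{dist}(x_j,X_{j-1}),\qquad S_n:=\Big(\sum_{j=2}^nd_j^{-2\nu}\Big)^{1/2}.$$

**Proposition 9.** *Let $\Omega$ be a compact Lipschitz region and $\mathcal H\asymp H^\tau(\Omega)$. Let $f\in C(\Omega)$, $n\ge2$ and $e_{n-1}(f)\ge\varepsilon>0$. If $g\in\mathcal H$ satisfies $\|f-g\|_\infty\le\gamma\varepsilon/4$, then*
$$\varepsilon S_n\le C\log(n)\,(\|g\|+\|s_n\|).$$

The proof is given in Appendix A.2.

## 4 Optimality, direct and inverse statements

### 4.1 Sparse expansions yield few greedy points

A kernel expansion is perfectly resolved on every ball that avoids its centers. This is what links Theorem 8 to best $n$-term approximation.

*Proof of Theorem 1.* Take $b:=\tau$, $\eta:=\eta_0/4$ and $\delta:=\eta_0\varepsilon$. Abbreviate $M:=N_{\rm opt}(f,\eta\varepsilon)$ and $\Lambda:=\Lambda(f,\eta\varepsilon)$. If $M=0$, then $N(f,\varepsilon)=0$.

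Otherwise choose $g\in\Sigma_M$, with set of centers $Z$, such that $\|f-g\|_\infty<\delta$. Then $E(f,B)<\delta$ for every ball $B$ that does not meet $Z$.

Next choose $\tilde g\in\mathcal H$ with $\|f-\tilde g\|_\infty\le\delta/4$ and $\|\tilde g\|\le\Lambda+\varepsilon$. Then $E(f,B)<\delta$ for every ball of radius
$$\rho:=\Big(\frac{\delta}{2(\Lambda+\varepsilon)}\Big)^{1/\nu}<1.$$
Together these two observations give $h_\delta(x)\ge\min\{2T,\max(\rho,\operatorname{dist}(x,Z))\}$. By Theorem 8,
$$N(f,\varepsilon)\le C\sum_{z\in Z}\int_{B(z,2T)}\frac{dx}{\max(\rho,|x-z|)^d}\le CM\log\frac2\rho\le CM\log\Big(2+\frac\Lambda\varepsilon\Big).\qquad∎$$

### 4.2 Smoothness yields greedy convergence rates

*Proof of Theorem 2, part 1.* Choose $a$ and $b$ with $d/p<a<\beta<b<2\tau$. In case (S), extend $f$ to $\mathbb R^d$ with comparable norm. We may assume $\|f\|_{B^\beta_{p,\infty}(\mathbb R^d)}=1$. Since $e_n(f)\le\|f\|_\infty\le C$, it suffices to prove $N(f,\varepsilon)\le C\varepsilon^{-d/\beta}$ for $\varepsilon\le1$. Put $\delta:=\eta_0\varepsilon$ and $h:=h_\delta$.

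Let $j\ge0$, $R=2^{-j}$, $B=B(x,R)$ and $g:=\sum_{i\le j}P_if\in\mathcal H$. For $i>j$ we have
$$(1+2^i|x-y|)^a\le C2^{a(i-j)}(1+\operatorname{dist}(y,B)/R)^b.$$
Therefore $\|f-g\|_B\le C\sum_{i>j}2^{a(i-j)}P_i^*f(x)$.

In case (M), every $v\in\mathcal H$ supported in $B$ satisfies $\langle g,v\rangle=\int_B(Lg)v$ and Friedrichs' inequality $\|v\|_2\le CR^\tau\|v\|$. Hence
$$R^\nu[g]_B\le CR^{2\tau}\sup_B|Lg|.$$
In case (S), the Cauchy–Schwarz inequality gives
$$R^\nu[g]_B\le CR^\tau\max_{|\alpha|\le\tau}\sup_B|\partial^\alpha g|.$$
By (4) we obtain in both cases
$$E(f,B(x,2^{-j}))\le C\,\mathcal M_j^{\bar\beta}f(x).$$

If $h(x)<2^{-j}$, the left-hand side is at least $\delta$. For $p<\infty$, Chebyshev's inequality and (5) thus give
$$\operatorname{vol}\{h<2^{-j}\}\le C\delta^{-p}2^{-j\beta p}.$$
Choose $j_0\ge0$ with $2^{-j_0}\asymp\delta^{1/\beta}$. Since $\beta p>d$,
$$\int_{\{h<2^{-j_0}\}}h^{-d}\,dx\le C\delta^{-p}\sum_{j\ge j_0}2^{j(d-\beta p)}\le C\delta^{-d/\beta}.$$
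For $p=\infty$, (5) shows that $\{h<2^{-j_0}\}$ is empty for a suitable such $j_0$. Elsewhere $h^{-d}\le C\delta^{-d/\beta}$. So the integral of $h^{-d}$ over any fixed bounded set is at most $C\delta^{-d/\beta}$. By Theorem 8, this settles case (S).

In case (M), translate so that $\operatorname{supp}f\subset B(0,R_f)$ with $R_f\ge1$. For $|x|\ge2R_f$, the choice $g=0$ gives $E(f,B(x,R))\le C(R/|x|)^b$. Hence $h(x)\ge\min(2T,C^{-1}\delta^{1/b}|x|)$, and
$$\int_{\{h<2T,\ |x|\ge2R_f\}}h^{-d}\,dx\le C\delta^{-d/b}\log(2/\delta)\le C\delta^{-d/\beta},$$
because $b>\beta$. Theorem 8 completes the proof. ∎

### 4.3 Convergence rates yield smoothness

The inverse statement rests on a Bernstein inequality in which only the number of centers appears.

**Theorem 10.** *Let Assumption A hold. Let $\beta>0$ in case (M), and $0<\beta<\tau$ in case (S). Then for $n\ge1$*
$$\|u\|_{B^\beta_{d/\beta,\infty}(\Omega)}\le Cn^{\beta/d}\|u\|_\infty\qquad\text{for all }u\in\Sigma_n.$$

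*Proof.* Let $p:=d/\beta$ and $u=\sum_{z\in Z}a_zk(\cdot,z)$ with $|Z|\le n$ and $\|u\|_\infty=1$.

*Case (M).* Fix an integer $l>\tau$. Every Schwartz function $W$ satisfies
$$\|LW\|_1\le C2^{2\tau i}\big(\|W\|_1+2^{-2li}\|\Delta^lW\|_1\big),\qquad i\ge0.\tag{12}$$
Indeed, $LW=\sum_j(L\psi_j)*W$. For $j\le i$ we use $\|L\psi_j\|_1\le C2^{2\tau j}$. For $j>i$ we move $\Delta^l$ to $W$ and use $\|L\Delta^{-l}\psi_j\|_1\le C2^{(2\tau-2l)j}$.

Let $\Psi_i:=L^{-1}\psi_i$. Rescaling its Fourier transform shows, for all $\alpha$ and $K$,
$$|\partial^\alpha\Psi_i(y)|\le C_{\alpha,K}2^{i(d-2\tau+|\alpha|)}(1+2^i|y|)^{-K}.$$
Consider $x$ with $D:=\operatorname{dist}(x,Z)\ge2^{-i}$, and put $W:=(1-\chi(\cdot/D))\Psi_i$. Then
$$\|\partial^\alpha W\|_1\le C_{\alpha,K}2^{i(|\alpha|-2\tau)}(2^iD)^{-K}.$$
The functions $W$ and $\Psi_i$ agree at all points $x-z$ with $z\in Z$. Since $Lu=\sum_za_z\delta_z$,
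$$P_iu(x)=\sum_za_z\Psi_i(x-z)=\sum_za_zW(x-z)=(u*LW)(x).$$
By (12), $|P_iu(x)|\le C_K(2^iD)^{-K}$. As $|P_iu|\le C$ everywhere, we obtain
$$|P_iu(x)|\le C_K(1+2^i\operatorname{dist}(x,Z))^{-K}\qquad\text{for all }x\in\mathbb R^d.$$
Taking $K>d/p$ gives $\|P_iu\|_p^p\le Cn2^{-id}$, which is the claim.

*Case (S).* By (6) it suffices to show $\|\Delta_y^\tau u\|_p^p\le Cnt^d$, where $t:=|y|$. We have $p>d/\tau$. Since $|\Delta_y^\tau u|\le2^\tau$ and $d/\tau<2$, it is enough to treat $d/\tau<p\le2$.

The points with $\operatorname{dist}(x,Z)<4\tau t$ contribute at most $Cnt^d$. For $D=2^i\cdot4\tau t$ with $i\ge0$, the set $\{x\in\Omega:D\le\operatorname{dist}(x,Z)<2D\}$ is covered by at most $Cn$ balls $B(x,D/4)$ centered in this set.

For each such $x$, (7) shows that (9) holds on $B(x,D)$ with $F=0$. Theorem 6 and extension provide $v\in H^\tau(\mathbb R^d)$ with $v=u$ on $\Omega\cap B(x,D/2)$ and $\|v\|_{H^\tau(\mathbb R^d)}\le CD^{-\nu}$. Thus $\|\Delta_y^\tau v\|_{L^2(\mathbb R^d)}\le Ct^\tau D^{-\nu}$. Since $\tau t\le D/4$, Hölder's inequality gives
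$$\int_{\Omega\cap B(x,D/4)}|\Delta_y^\tau u|^p\le CD^{d(1-p/2)}(t^\tau D^{-\nu})^p=Ct^d(t/D)^{\tau p-d}.$$
Summing over the balls and over $i$ proves the claim. ∎

*Proof of Theorem 2, part 2.* Choose $g_l\in\Sigma_{2^l}$ with $\|f-g_l\|_\infty\le C_f2^{-l\beta/d}$. Since $g_{l+1}-g_l\in\Sigma_{3\cdot2^l}$, Theorem 10 gives
$$\|g_{l+1}-g_l\|_{B^{\beta'}_{d/\beta',\infty}(\Omega)}\le CC_f2^{-l(\beta-\beta')/d}.$$
Hence $(g_l)$ is a Cauchy sequence in this quasi-Banach space. Its limit agrees, as a distribution, with the uniform limit $f$. ∎

*Proof of Corollary 3.* Statement (a) implies (b) because $\sigma_n\le e_n$, and (b) implies (c) by Theorem 2.

Assume (c). Let $\mu\in(0,1)$ be a Hölder exponent of $f$ and let $\beta'<\beta_1<\beta$. For $\theta\in(0,1)$ put
$$\beta_2:=(1-\theta)\beta_1+\theta\mu,\qquad d/p:=(1-\theta)\beta_1<\beta_2.$$
Apply $\|\cdot\|_p\le\|\cdot\|_{d/\beta_1}^{1-\theta}\|\cdot\|_\infty^\theta$ to $P_if$ in case (M) and to $\Delta_y^\tau f$ in case (S). For small $\theta$ this shows $f\in B^{\beta_2}_{p,\infty}(\Omega)$ with $\beta'<\beta_2<\bar\beta$. Part 1 of Theorem 2 now gives (a). ∎

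### 4.4 General kernels on Lipschitz regions

*Proof of Theorem 4, part 1.* Let $\varepsilon:=e_n(f)>0$, $g\in\mathcal H$ and $\delta:=\|f-g\|_\infty$. We may assume $\delta\log n\le c_1\varepsilon$ for a small constant $c_1$, since otherwise the desired bound holds for this $g$. In particular, Proposition 9 applies.

Let $q_j$ be the distance from $x_j$ to a nearest other point $x_l$ of $X_n$. If $l<j$, then $q_j=d_j$. If $l>j$, then $q_j\ge d_l$. Points that share the nearest neighbor $x_l$ subtend angles of at least $\pi/3$ at $x_l$, so their number is bounded in terms of $d$. Consequently $\sum_jq_j^{-2\nu}\le CS_n^2$.

The functions $\chi_j:=\chi((\cdot-x_j)/q_j)$ have disjoint supports, and $q_j\le\operatorname{diam}\Omega$. Hence for integers $t\ge0$
$$\Big\|\sum_ja_j\chi_j\Big\|_{H^t(\mathbb R^d)}^2\le C\sum_ja_j^2q_j^{d-2t}.$$
By interpolation of weighted $\ell^2$ spaces and of Sobolev spaces, this also holds for $t=\tau$. The function $g+\sum_j(f-g)(x_j)\chi_j$ interpolates $f$ on $X_n$, so $\|s_n\|\le\|g\|+C\delta S_n$. Proposition 9 gives
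$$\varepsilon S_n\le C\log(n)\|g\|+Cc_1\varepsilon S_n.$$
For small $c_1$ the last term can be absorbed.

The points $x_j$ with $d_j>t$ are pairwise more than $t$ apart, so there are at most $Ct^{-d}$ of them. Thus at least $(n-1)/2$ indices satisfy $d_j\le Cn^{-1/d}$. This gives $S_n\ge C^{-1}n^{1/2+\nu/d}=C^{-1}n^{\tau/d}$, and hence $\varepsilon\le C\log(n)n^{-\tau/d}\|g\|$.

For $f\in B^\beta_{\infty,\infty}(\Omega)$, extend $f$ and take $g=\sum_{i\le j}P_if$ with $2^j\asymp n^{1/d}$. Then $\|f-g\|_\infty=O(2^{-j\beta})$ and $\|g\|=O(2^{j(\tau-\beta)})$, which gives the stated rate. ∎

*Proof of Theorem 4, part 2.* Take $c$, $T$ and $\eta_0$ from case (M) with $b=\tau$, and put $\eta:=\eta_0/2$. Write $\ell:=\log(1/\varepsilon)$, $M:=N_{\rm opt}(f,\eta\varepsilon)$ and $n:=N(f,\varepsilon)$. We may assume $n\ge2$. Part 1 with $g=f$ shows $\log n\le C\ell$. Since $\|s_n\|\le1$, Proposition 9 with $g=f$ gives $S_n\le C\ell/\varepsilon$.

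Choose $g\in\Sigma_M$ with centers $Z$ and $\|f-g\|_\infty<\eta_0\varepsilon$, and put
$$h(x):=\min\{T,\operatorname{dist}(x,Z\cup\partial\Omega)\}.$$
The functions $g$ and $s_j$ are defined on all of $\mathbb R^d$. As $\tau$ is an integer, Theorem 6 in case (M) requires only a bound for $\sup_B|u|$. So the proof of Lemma 7, with this $g$, applies unchanged to balls $B\subset\Omega\setminus Z$. The induction in the proof of Theorem 8 then yields $d_j\ge c\,h(x_j)$ for $2\le j\le n$. Here nothing has to be proved when $h(x_j)=0$.

Let $t:=\varepsilon^{1/(\tau-1/2)}$. The number of indices with $d_j\le t$ is at most
$$t^{2\nu}S_n^2\le C\ell^2t^{2\nu}\varepsilon^{-2}=C\ell^2t^{1-d}.$$
Lemma 5 applies to the remaining points with the function $\max(t,h)$. The points of $\Omega$ within distance $\lambda$ of $\partial\Omega$ have volume at most $C\lambda$. So the number of remaining points is at most
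$$C\int_\Omega\max(t,h)^{-d}\,dx\le C\ell\,(M+t^{1-d}).$$
Adding the two counts proves the statement. ∎

## 5 Discussion

Corollary 3 is the adaptive counterpart of the correspondence in [21, 22]. For quasi-uniform points, the $L^2$ rate $n^{-\beta/d}$ with $d/2<\beta\le\tau$ corresponds to $\beta$ derivatives in $L^2$. For greedy points, the same rate in the uniform norm corresponds to $\beta$ derivatives in $L^{d/\beta}$. The latter condition is much weaker and admits strong local singularities. Both correspondences hold up to an arbitrarily small loss in the exponent.

In case (M), the limit $\bar\beta=2\tau$ cannot be raised, however the centers are chosen. Let $0\ne f\in C_c^\infty(\mathbb R^d)$. On some ball, $Lf$ has constant sign and is bounded away from zero. For any $g\in\Sigma_n$, this ball contains a ball $B(x,t)$ without centers of $g$, where $t\asymp n^{-1/d}$. With $W:=\chi((\cdot-x)/t)$, estimate (12) gives
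$$c_ft^d\le\Big|\int(Lf)W\Big|=\Big|\int(f-g)LW\Big|\le Ct^{d-2\tau}\|f-g\|_\infty.$$
Thus $\sigma_n(f)\ge c_f'n^{-2\tau/d}$.

Theorem 1 itself does not saturate, since (1) holds for every $t$. If $f\in\Sigma_M$, it even gives exponential convergence:
$$e_n(f)\le C\|f\|\exp\big(-n/(CM)\big).$$
The constant does not depend on $M$ or on the position of the centers.

**Example 11.** Consider the functions $f_\mu(x)=x^\mu(1-x)^\mu$ on $[0,1]$ and the kernel $e^{-|x-z|}$, as in [21]. Let $0<\mu<1$. Up to a constant factor, this is the Matérn kernel with $d=\tau=1$. Equidistant points give a uniform error of order $n^{-\mu}$, and $f_\mu$ lies outside the native space if $\mu\le1/2$.

Extend $f_\mu$ by zero. For centers in $[0,1]$, the modulus of the residual decreases away from this interval. So a greedy run on $[0,1]$ is also a greedy run on $\mathbb R$. Since $f_\mu\in B^{\mu+1/p}_{p,\infty}(\mathbb R)$ for every $p>0$, Theorem 2 gives $e_n(f_\mu)=O(n^{-\beta})$ for every $\beta<2$, however small $\mu$ is.

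Some questions remain open. We do not know whether the logarithms in Theorems 1 and 4 are necessary. As in [15, 23], our bounds concern the best of the first $n$ iterates, which is what matters when the algorithm stops at a tolerance. We make no claim about every single iterate. Finally, we have not proved Theorem 1 in full for Wendland kernels or for Matérn kernels restricted to a bounded region. For the latter, the local estimate near $\partial\Omega$ involves values of the interpolant outside $\Omega$, which the selection rule does not control. This is the origin of the additional term in part 2 of Theorem 4.

## 6 Conclusion

For Matérn kernels on $\mathbb R^d$ and for the standard Sobolev kernels on Lipschitz regions, interpolating at the point of largest error is as efficient as the best free choice of centers and coefficients, up to constants and one logarithm. The resulting rates correspond to Besov smoothness. For these kernels, this answers the question on adaptive points raised in [21]. For all finitely smooth kernels on Lipschitz regions, the algorithm converges with explicit rates outside the native space.

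The central argument combines the orthogonality of kernel interpolation with a local energy estimate. Compact manifolds and greedy collocation for differential equations are natural next settings for it.

## References

1. S. Avesani, A. Iske, M. Multerer, T. Wenzel. Greedy multiscale kernel algorithms. arXiv:2610.21615, 2026.
2. P. Binev, W. Dahmen, R. DeVore. Adaptive finite element methods with convergence rates. *Numer. Math.* 97, 2004.
3. R. DeVore. Nonlinear approximation. *Acta Numerica* 7, 1998.
4. R. DeVore, A. Ron. Approximation using scattered shifts of a multivariate function. *Trans. Amer. Math. Soc.* 362, 2010.
5. R. DeVore, R. Sharpley. Besov spaces on domains in $\mathbb R^d$. *Trans. Amer. Math. Soc.* 335, 1993.
6. L. Diening, C. Kreuzer, R. Stevenson. Instance optimality of the adaptive maximum strategy. *Found. Comput. Math.* 16, 2016.
7. S. Dispa. Intrinsic characterizations of Besov spaces on Lipschitz domains. *Math. Nachr.* 260, 2003.
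8. B. Haasdonk, G. Santin, T. Wenzel, D. Winkle. Refined rates of convergence for target-data dependent greedy generalized interpolation with Sobolev kernels. arXiv:2601.20407, 2026.
9. T. Hangelbroek, F. Narcowich, J. Ward. Kernel approximation on manifolds I: Bounding the Lebesgue constant. *SIAM J. Math. Anal.* 42, 2010.
10. K. Ivanov, P. Petrushev. Nonlinear $n$-term approximation of harmonic functions from shifts of the Newtonian kernel. arXiv:1808.08641, 2018.
11. R. Kempf. Convergence of residual-driven adaptive kernel-based multilevel approximation. arXiv:2611.34530, 2026.
12. F. Narcowich, J. Ward, H. Wendland. Sobolev error estimates and a Bernstein inequality for scattered data interpolation via radial basis functions. *Constr. Approx.* 24, 2006.
13. P. Petrushev. Direct and converse theorems for spline and rational approximation and Besov spaces. In *Function Spaces and Applications*, Lecture Notes in Math. 1302, Springer, 1988.
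14. J. Ruppert. A Delaunay refinement algorithm for quality 2-dimensional mesh generation. *J. Algorithms* 18, 1995.
15. G. Santin, T. Wenzel, B. Haasdonk. On the optimality of target-data-dependent kernel greedy interpolation in Sobolev reproducing kernel Hilbert spaces. *SIAM J. Numer. Anal.* 62, 2024.
16. R. Schaback, H. Wendland. Adaptive greedy techniques for approximate solution of large RBF systems. *Numer. Algorithms* 24, 2000.
17. E. M. Stein. *Harmonic Analysis*. Princeton University Press, 1993.
18. Z. Sun, L. Ling. Inverse inequalities for kernel-based approximation on bounded domains and Riemannian manifolds. arXiv:2508.05376, 2025.
19. H. Triebel. *Theory of Function Spaces*. Birkhäuser, 1983.
20. H. Wendland. *Scattered Data Approximation*. Cambridge University Press, 2005.
21. T. Wenzel. Sharp inverse statements for kernel interpolation. arXiv:2306.14618, 2023.
22. T. Wenzel. Sharp inverse statements for kernel approximation: Superconvergence and saturation. arXiv:2601.01808, 2026.
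23. T. Wenzel, G. Santin, B. Haasdonk. Analysis of target data-dependent greedy kernel algorithms: Convergence rates for $f$-, $f\cdot P$- and $f/P$-greedy. *Constr. Approx.* 57, 2023.

## A Further proofs

### A.1 Proof of Theorem 6

Put $\|v\|_{(R)}:=\|v\|+R^{-\tau}\|v\|_2$, $D:=R^{-\nu}Q$ and $\vartheta:=1/(2\tau)\in(0,1)$. We may assume $D>0$, by increasing $F$ slightly and passing to the limit. We shall find a cutoff $\phi_0\in C_c^\infty(B)$, equal to one on $B(x,R/2)$, with
$$\|\phi_0u\|_{(R)}\le CD.\tag{13}$$
In case (S) with $R>2\operatorname{diam}\Omega$, such a cutoff equals one on $\Omega$. Then (9) gives $\|u\|\le F$, and (13) follows. So in case (S) we assume $R\le2\operatorname{diam}\Omega$.

**Step 1: Estimates for cutoff functions.** Let $\theta\in C_c^\infty(B(0,1))$ be real. Put $\phi:=\theta((\cdot-x)/R)$ and $|\theta|_*:=\int(1+|\omega|)^{2\tau}|\hat\theta(\omega)|\,d\omega$. We claim that for $v\in\mathcal H$
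$$\|\phi v\|_{(R)}\le C|\theta|_*\|v\|_{(R)},\tag{14}$$
$$\big|\,\|\phi v\|^2-\langle v,\phi^2v\rangle\big|\le C|\theta|_*^2\,(R^{-\tau}\|v\|_2)^\vartheta\,\|v\|_{(R)}^{2-\vartheta}.\tag{15}$$

*Case (S).* We have $|\partial^\alpha\phi|\le C|\theta|_*R^{-|\alpha|}$ for $|\alpha|\le\tau$. By (3), the numbers $V_l:=R^{l-\tau}\|v\|_{H^l(\Omega)}$ satisfy
$$V_l\le C(R^{-\tau}\|v\|_2)^{1-l/\tau}\|v\|_{(R)}^{l/\tau},\qquad0\le l\le\tau.$$
Leibniz' rule now gives (14). In (15), the terms in which no derivative falls on $\phi$ cancel. Every other term is bounded by $C|\theta|_*^2V_lV_{l'}$ with $l\le\tau-1$ and $l'\le\tau$. Since $1-l/\tau\ge\vartheta$, this proves (15).

*Case (M).* Let $\lambda(\omega):=(1+R^{-2}+|\omega|^2)^{1/2}$. Then $\|v\|_{(R)}\asymp\|\lambda^\tau\hat v\|_2$, uniformly in $R$. The function $\lambda$ is 1-Lipschitz and at least $1/R$. Hence $\lambda(\omega)\le G\lambda(\zeta)$, where $G:=1+R|\omega-\zeta|$. Since $\int(1+R|\omega|)^{2\tau}|\hat\phi|\,d\omega=|\theta|_*$, Young's convolution inequality gives (14).

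Let $\mathfrak m(\omega):=(1+|\omega|^2)^\tau$. The difference in (15) is a constant multiple of
$$\iint(\mathfrak m(\omega)-\mathfrak m(\zeta))\,\hat\phi(\omega-\zeta)\,\hat v(\zeta)\,\overline{\widehat{\phi v}(\omega)}\,d\zeta\,d\omega.$$
As $2\tau>1$, the mean value theorem gives
$$|\mathfrak m(\omega)-\mathfrak m(\zeta)|\le2\tau R^{-1}G^{2\tau}\min(\lambda(\omega),\lambda(\zeta))^{2\tau-1}\le2\tau G^{2\tau}\lambda(\omega)^\tau R^{-1/2}\lambda(\zeta)^{\tau-1/2}.$$
By Young's inequality, the double integral is at most $C|\theta|_*\|\phi v\|_{(R)}R^{-1/2}\|\lambda^{\tau-1/2}\hat v\|_2$. By Hölder's inequality,
$$R^{-1/2}\|\lambda^{\tau-1/2}\hat v\|_2\le C(R^{-\tau}\|v\|_2)^\vartheta\|v\|_{(R)}^{1-\vartheta}.$$
Together with (14), this proves (15).

**Step 2: Iteration.** For $j\ge0$ choose a smooth $\theta_j$ with $0\le\theta_j\le1$ that equals one on $B(0,1-2^{-j-1})$, is supported in $B(0,1-3\cdot2^{-j-3})$, and satisfies $|\partial^\alpha\theta_j|\le C_\alpha2^{j|\alpha|}$. Then $|\theta_j|_*\le CA^j$ for some $A\ge2^\tau$ depending only on $d$ and $\tau$.

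Put $\phi_j:=\theta_j((\cdot-x)/R)$ and $a_j:=\|\phi_ju\|_{(R)}$. Since $|u|\le Q$ on $\Omega\cap B$,
$$R^{-\tau}\|\phi_ju\|_2\le CD.\tag{16}$$
Apply (15) with $\phi=\phi_j$ and $v=\phi_{j+1}u$. As $\phi_j\phi_{j+1}=\phi_j$, we obtain
$$\|\phi_ju\|^2\le\langle u,\phi_j^2u\rangle+|\langle(1-\phi_{j+1})u,\phi_j^2u\rangle|+CA^{2j}D^\vartheta a_{j+1}^{2-\vartheta}.$$

By (9) and (14), the first term on the right is at most $CA^jDa_j$.

The two functions in the second term have supports at least $2^{-j-3}R$ apart. For integer $\tau$ this term vanishes. It is the only term whose estimate uses values of $u$ outside $B$, which justifies the last assertion of the theorem. For non-integer $\tau$ we use (8) and the bound $|u(y)|\le Q(1+|y-z|/R)^b$, valid for $z\in B$. As $b<2\tau$, the term is at most
$$CQ^2R^d\int_{|y|\ge2^{-j-3}R}\frac{(1+|y|/R)^b}{|y|^{d+2\tau}}\,dy\le C4^{\tau j}Q^2R^{-2\nu}\le CA^{2j}D^2.$$

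Using (16) and absorbing the first term by Young's inequality, we arrive at
$$a_j^2\le CA^{2j}\big(D^2+D^\vartheta a_{j+1}^{2-\vartheta}\big).$$
With $y_j:=\max(1,a_j/D)$ and $q:=1-\vartheta/2<1$, this gives $y_j\le CA^jy_{j+1}^q$. Therefore
$$y_0\le y_J^{\,q^J}\prod_{j<J}(CA^j)^{q^j}\qquad\text{for every }J.$$
The product is bounded independently of $J$. By (14), $y_J\le CA^J\max(1,\|u\|_{(R)}/D)$, so $y_J^{\,q^J}\to1$ as $J\to\infty$. This proves (13).

**Step 3: Pointwise estimates.** Take $v:=\phi_0u$. By (13), $\|v\|\le CD$, and hence $|u(x)|\le C\|v\|\le CD$. By the Sobolev embedding and (3),
$$\|v\|_{C^\kappa(\Omega)}\le C\|v\|_{H^{d/2+\kappa}(\Omega)}\le CR^{\nu-\kappa}\|v\|_{(R)}\le CR^{-\kappa}Q.$$
This proves (10). ∎

### A.2 Proof of Proposition 9

Fix an integer $m>\tau$. Let $K\ge2$ be a constant chosen below, and let $J$ be the set of $j\in\{2,\dots,n\}$ with $Kd_j\le1$. For $j\in J$ define the seminorm
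$$o_j(v):=\inf_{\deg P<m}\|v-P\|_{L^\infty(\Omega\cap B(x_j,Kd_j))},$$
where the infimum runs over polynomials.

**Step 1: Each greedy point detects an oscillation.** We claim that
$$o_j(g-s_{j-1})\ge\gamma\varepsilon/8\qquad(j\in J).\tag{17}$$
Put $u:=g-s_{j-1}$ and $\mathcal E:=\|r_{j-1}\|_\infty\ge\varepsilon$. Let $z\in X_{j-1}$ be nearest to $x_j$. Then $\|u\|_\infty\le\frac54\mathcal E$ and $|u(x_j)-u(z)|\ge\gamma\mathcal E/2$.

Suppose that (17) fails. Then some polynomial $P$ of degree less than $m$ satisfies $|P|\le2\mathcal E$ on $\Omega\cap B(x_j,Kd_j)$ and $|P(x_j)-P(z)|\ge\gamma\mathcal E/4$. By (2) and the equivalence of norms on polynomials, $|\nabla P|\le C\mathcal E/(Kd_j)$ on $B(x_j,Kd_j)$, with $C$ independent of $K$. Thus $|P(x_j)-P(z)|\le C\mathcal E/K$. We fix $K>4C/\gamma$ and obtain a contradiction.

**Step 2: The oscillations are square summable.** We claim that
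$$\sum_{j\in J}d_j^{-2\nu}o_j(v)^2\le C\|v\|^2\qquad(v\in\mathcal H).\tag{18}$$
This is a form of the classical description of $H^\tau$ by local polynomial approximation. Extend $v$ to $H^\tau(\mathbb R^d)$ and choose $a\in(d/2,\tau)$.

Let $2^{-l-1}<d_j\le2^{-l}$, and take for $P$ the Taylor polynomial of degree $m-1$ of $\sum_{i\le l}P_iv$ at $x_j$. By (4),
$$o_j(v)\le C\mathcal M_l^mv(y)\qquad\text{for all }y\in B(x_j,2^{-l-2}).$$
For fixed $l$ these balls are disjoint. Averaging over them and using (5) with $p=q=2$, we find
$$\sum_{j\in J}d_j^{-2\nu}o_j(v)^2\le C\sum_{l\ge0}2^{(2\nu+d)l}\|\mathcal M_l^mv\|_{L^2(\mathbb R^d)}^2\le C\|v\|^2.$$

**Step 3: Combining different iterates.** In (17) the function changes with $j$. We handle this by the dyadic decomposition from the Rademacher–Menshov theorem.

Put $I:=\lfloor\log_2n\rfloor+1$. For $0\le i<I$ and $l\ge0$ with $(l+1)2^i\le n$, put $v_{i,l}:=s_{(l+1)2^i}-s_{l2^i}$. By the binary expansion of $j-1$, each $s_{j-1}$ is a sum of at most $I$ distinct blocks $v_{i,l}$. Hence
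$$o_j(s_{j-1})^2\le I\sum_{i,l}o_j(v_{i,l})^2.$$
The increments of $(s_j)$ are orthogonal, so $\sum_l\|v_{i,l}\|^2\le\|s_n\|^2$ for every $i$. With (18) this gives
$$\sum_{j\in J}d_j^{-2\nu}o_j(s_{j-1})^2\le CI^2\|s_n\|^2.$$
Combining this with (17), and with (18) for $v=g$, we obtain
$$\varepsilon^2\sum_{j\in J}d_j^{-2\nu}\le C\|g\|^2+CI^2\|s_n\|^2.$$

The points $x_j$ with $j\ge2$ and $j\notin J$ are pairwise more than $1/K$ apart. So their number and their total contribution to $S_n^2$ are bounded by a constant. Finally, $\varepsilon\le\|f\|_\infty\le C\|g\|+\varepsilon/4$ shows $\varepsilon\le C\|g\|$. Thus these indices contribute at most $C\|g\|^2$ to $\varepsilon^2S_n^2$. Since $I\le C\log n$, the proposition follows. ∎
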